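\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\Ld}{\Lambda}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pd}{pdim}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The strong no loop theorem follows from\\ the trace of a commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda$ be a finite dimensional algebra given by a quiver with
relations. If the simple module at a point $x$ has finite projective
dimension, then the quiver has no loop at $x$. Skorodumov proved this when a
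neighborhood of $x$ is mild, and Igusa, Liu and Paquette proved it in general.
We give a one-page proof of the general statement using only traces of
matrices over the ground field. A loop defines a derivation of the simple
module with non-zero trace. Since commutators have trace zero, every syzygy
inherits such a derivation, and so the resolution cannot stop.
\end{abstract}

\section{Introduction}
Let $\bk$ be a field of any characteristic and $\Ld$ a finite dimensional
associative $\bk$-algebra with unit. Modules are right modules of finite
dimension over $\bk$.

According to the strong no loop conjecture, now a theorem for algebraically
closed $\bk$, a simple module with a non-split self-extension has infinite
projective dimension. We work with its formulation in terms of quivers.
Whenever we write $\Ld=\bk\sQ/I$, the quiver $\sQ$ is finite and the ideal $I$
lies in the span of the paths of length at least two. A point $x$ of $\sQ$
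gives a trivial path $e_x$, a projective module $P_x=e_x\Ld$ and a
one-dimensional simple module $S_x$.

Over an algebraically closed field, the conjecture was established for
\begin{itemize}
\item algebras of finite global dimension and monomial algebras by Igusa
  \cite{Igu90}, building on Lenzing \cite{Len69},
\item special biserial algebras in \cite{LM04}, and algebras with at most two
  simples and vanishing radical cube in \cite{Jen05},
\item mild algebras, that is, distributive algebras whose proper quotients
  are all representation-finite, by Skorodumov \cite{Sko10},
\item all finite dimensional algebras by Igusa, Liu and Paquette
  \cite{ILP11}; two further proofs are due to Han \cite{Han13}.
\end{itemize}

The purpose of this note is a simpler proof of the following statement.

\begin{theorem}\label{main}
Let $\Ld=\bk\sQ/I$ be finite dimensional and let $x$ be a point of $\sQ$. If
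$\pd_\Ld S_x<\infty$, then $\sQ$ has no loop at $x$.
\end{theorem}

Skorodumov's main result \cite[Theorem 1.1]{Sko10} is the special case in
which $\bk$ is algebraically closed and a certain algebra $\Ld(x)=e\Ld e$, the
neighborhood of $x$, is mild. We need neither assumption. In this generality
the theorem and its corollary were first obtained in \cite{ILP11}.

\begin{cor}\label{cor}
Let $\Ld$ be a finite dimensional algebra, mild or not, over an algebraically
closed field. Then $\Ext^1_\Ld(S,S)=0$ for every simple module $S$ of finite
projective dimension.
\end{cor}

We deduce the theorem from a statement about arbitrary modules, which lends
itself to induction.

\begin{prop}\label{trace}
Let $\delta$ be a derivation of a $\Ld$-module $M$. If $\pd_\Ld M<\infty$,
then $\tr\delta_a=0$ for all $a\in\Ld$.
\end{prop}

Here $\tr$ is the usual trace of an endomorphism of a vector space, and a
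\textbf{derivation} of $M$ is a $\bk$-linear map
$\delta:\Ld\to\End_\bk(M)$, $a\mapsto\delta_a$, such that
\begin{equation}\label{leibniz}
  \delta_{ab}(m)=\delta_a(m)\,b+\delta_b(ma)
  \qquad\text{for all } a,b\in\Ld,\ m\in M.
\end{equation}

The proof has two steps. First, taking the coefficient of a loop $\alpha$ at
$x$ is a derivation of $S_x$ with $\tr\delta_\alpha=1$. Second, if
$0\to N\to P\to M\to 0$ is exact and $P$ is projective, then every derivation
of $M$ lifts to a derivation of $P$ that consists of commutators. The lift
restricts to a derivation of $N$ with the opposite trace.

The use of traces for this problem goes back to Lenzing \cite{Len69}.
Skorodumov refines Lenzing's filtration argument and constructs the required
filtrations case by case from the structure theory of mild algebras. Igusa,
Liu and Paquette pass to $\bar\Ld=\Ld/\Ld(1-e_x)\Ld$. They define a
Hattori--Stallings trace with values in $\bar\Ld/[\bar\Ld,\bar\Ld]$ on
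possibly infinite resolutions, prove that it is well defined and additive, and
apply it to Lenzing's filtration.

The simplest earlier proof we know, and the closest to ours, is that of Han
\cite[Section 4]{Han13}. He shows by derived tensor products that the
projective dimension of the simple module equals that of the
$\Ld$-$\bar\Ld$-bimodule $\bar\Ld$. He then uses the radical filtration to
show that radical elements have Hattori--Stallings trace zero on projective
bimodules, so that their traces alternate in sign along bimodule syzygies.
The idea of a trace that alternates along syzygies is thus already in his
work. Our equation \eqref{sign} is its first-order analogue, with the dual
numbers $\bk[\varepsilon]/(\varepsilon^2)$ in place of $\bar\Ld$.

Our contribution is the observation that, to first order, one explicit
commutator does all the work. It acts on an ordinary projective module, so no
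bimodule resolution and no comparison of projective dimensions is required.
Its trace vanishes for every $a\in\Ld$, so the Hattori--Stallings trace, the
filtrations and the nilpotency of the radical disappear as well. The longer
arguments of \cite{ILP11,Han13} also show that the radical of $\bar\Ld$ lies
in $[\bar\Ld,\bar\Ld]$; we neither use nor reprove this.

The following two examples are not needed for the proof. The first one carries
out the first step of the induction.

\begin{example}\label{ex}
Let $\alpha$ be a loop at $x$. For $p\in P_x$, let $\chi(p)$ and $d(p)$ be the
coefficients of $e_x$ and $\alpha$ in $p$, and put $G(p)=d(p)e_x$. The
commutator of $G$ with right multiplication by $\alpha$ is
\[ p\longmapsto G(p\alpha)-G(p)\alpha=\chi(p)e_x-d(p)\alpha . \]
It induces the identity on $S_x$, of trace $1$. On the kernel of $P_x\to S_x$
it restricts to $p\mapsto-d(p)\alpha$, of trace $-1$. The relations of $\Ld$
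play no role.
\end{example}

The second one shows where finite dimensionality is used.

\begin{example}
Over the polynomial ring $R=\bk[\alpha]$, the simple module $R/\alpha R$ has
projective dimension one in spite of the loop. As in Example \ref{ex} we obtain
the rank one map $p\mapsto-d(p)\alpha$ of trace $-1$ on the free module
$\alpha R$. It is the commutator $p\mapsto H(p\alpha)-H(p)\alpha$, where
$H(\alpha)=0$ and $H(\alpha^i)=-\alpha^{i-1}$ for $i\geq2$. On a space of
finite dimension this would be impossible.
\end{example}

Section 2 reduces Theorem \ref{main} and its corollary to Proposition
\ref{trace}, and Section 3 proves the proposition.

\section{The reduction to derivations}
\subsection{Traces and inner derivations}
We use two facts about endomorphisms $f,g$ of a finite dimensional vector
space $V$:
\begin{itemize}
\item[a)] $\tr(fg-gf)=0$.
\item[b)] If $f$ maps a subspace $U$ into itself and induces $\bar f$ on
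  $V/U$, then $\tr f=\tr(f|_U)+\tr\bar f$.
\end{itemize}

For a module $P$ and a map $G\in\End_\bk(P)$, put
\[ \Delta_a(p)=G(pa)-G(p)a \qquad (a\in\Ld,\ p\in P). \]
This defines a derivation of $P$, because
\[ \Delta_a(p)\,b+\Delta_b(pa)
   =G(pa)b-G(p)ab+G(pab)-G(pa)b=\Delta_{ab}(p). \]
Derivations of this form are called \textbf{inner}. Since $\Delta_a$ is the
commutator of $G$ with right multiplication by $a$, fact a) gives
$\tr\Delta_a=0$.

These notions are classical: derivations modulo inner derivations form
$\Ext^1_\Ld(P,P)$, see \cite[Chapter IX]{CE56}. We need only the definitions.

\subsection{Turning a loop into a derivation}
\begin{lemma}\label{loop}
Let $\Ld=\bk\sQ/I$ and let $\alpha$ be a loop at $x$. Then $S_x$ has a
derivation $\delta$ with $\tr\delta_\alpha=1$.
\end{lemma}
\begin{proof}
For $a\in\bk\sQ$, let $\chi(a)$ and $d(a)$ be the coefficients of the paths
$e_x$ and $\alpha$ in $a$. Both linear forms vanish on $I$, so they are
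defined on $\Ld$. The module $S_x$ is the space $\bk$ with the action
$ma=\chi(a)m$. The only ways to write $\alpha$ as a product of two paths are
$\alpha e_x$ and $e_x\alpha$, whence
\[ d(ab)=d(a)\chi(b)+\chi(a)d(b). \]
This is \eqref{leibniz} for $\delta_a(m):=d(a)m$, and
$\tr\delta_\alpha=d(\alpha)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{trace}]
If $\pd_\Ld S_x<\infty$, then the proposition excludes a derivation as in
Lemma \ref{loop}. Hence there is no loop at $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
This is the usual translation. A finite dimensional algebra over an
algebraically closed field is Morita equivalent to some $\bk\sQ/I$ with $I$
admissible, and then $\dim_\bk\Ext^1(S_x,S_x)$ is the number of loops at $x$
\cite[Chapters I--III]{ASS06}. A Morita equivalence preserves simple modules,
projective dimensions and extension groups, so Theorem \ref{main} applies.
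\end{proof}

\section{The proof for modules of finite projective dimension}
\subsection{Lifting a derivation}
The next lemma is an explicit form of the equality $\Ext^1_\Ld(P,M)=0$ for
projective $P$.

\begin{lemma}\label{lift}
Let $\pi:P\to M$ be an epimorphism of $\Ld$-modules with $P$ projective, and
let $\delta$ be a derivation of $M$. Then $P$ has an inner derivation $\Delta$
such that $\pi\Delta_a=\delta_a\pi$ for all $a\in\Ld$.
\end{lemma}
\begin{proof}
As $P$ is a direct summand of some $\Ld^n$, there are elements
$p_1,\ldots,p_n\in P$ and $\Ld$-linear maps $f_1,\ldots,f_n:P\to\Ld$ with
$p=\sum_i p_if_i(p)$ for all $p\in P$. Put $m_i=\pi(p_i)$ and define a
$\bk$-linear map
\[ F:P\to M,\qquad F(p)=\sum_i\delta_{f_i(p)}(m_i). \]
From $f_i(pa)=f_i(p)a$ and \eqref{leibniz} we get
\[ F(pa)=\sum_i\delta_{f_i(p)}(m_i)\,a+\sum_i\delta_a\bigl(m_if_i(p)\bigr)
        =F(p)a+\delta_a(\pi(p)). \]
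Since $\pi$ is surjective, there is a $\bk$-linear map $G:P\to P$ with
$\pi G=F$. Since $\pi$ is $\Ld$-linear, the inner derivation $\Delta$ given by
$G$ satisfies
\[ \pi(\Delta_a(p))=F(pa)-F(p)a=\delta_a(\pi(p)).\qedhere \]
\end{proof}

\subsection{The induction}
\begin{proof}[Proof of Proposition \ref{trace}]
We use induction on $\pd_\Ld M$. Choose an exact sequence
\[ 0\to N\to P\overset{\pi}{\to}M\to0 \]
with $P$ finite dimensional and projective, taking $P=M$ and $N=0$ if $M$ is
projective. Let $\Delta$ be as in Lemma \ref{lift}. The equation
$\pi\Delta_a=\delta_a\pi$ shows that $\Delta_a$ maps $N=\ker\pi$ into itself
and induces $\delta_a$ on $P/N\cong M$. As $N$ is a submodule, the
restrictions $\delta'_a=\Delta_a|_N$ form a derivation of $N$. Facts b) and a)
give
\begin{equation}\label{sign}
  \tr\delta'_a+\tr\delta_a=\tr\Delta_a=0 .
\end{equation}
If $M$ is projective, then $\tr\delta'_a=0$ because $N=0$. Otherwise
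$\pd_\Ld N=\pd_\Ld M-1$, and $\tr\delta'_a=0$ by induction. In both cases
$\tr\delta_a=0$.
\end{proof}

\end{document}
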